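# A proof without limits of Zhang's formula for the height of the Gross–Schoen cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhang's formula relating the height of the Gross–Schoen cycle to the admissible dualising sheaf. It applies over number fields and over function fields of any characteristic, for every base divisor and every semistable reduction. After one ramified quadratic base change, an explicit product of three ordinary arithmetic divisors gives the vertically trivial extension of the cycle. The height is then the cube of a divisor on a single regular threefold, and this cube can be read off from the components of its fibres.

## 1. Introduction

### The formula

Let $k$ be a number field, with $B=\operatorname{Spec}\mathcal O_k$, or the function field of a smooth projective geometrically connected curve $B$ over a field $k_0$. Write $n_v=\log N(v)$. For a number field this is $\log\#k(v)$, $1$ or $2$ at a finite, real or complex place. For a function field it is $[k(v):k_0]$.

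Let $X/k$ be a smooth projective geometrically connected curve of genus $g\ge2$ with semistable reduction. Let $e=\sum c_je_j$, with $e_j\in X(\bar k)$, be a $k$-rational $\mathbb Q$-divisor of degree one. The Gross–Schoen cycle on $X^3$ is
$$\Delta_e=\Delta_{123}-\Delta_{12}-\Delta_{13}-\Delta_{23}+\Delta_1+\Delta_2+\Delta_3 .$$
In $\Delta_I$ the coordinates indexed by $I$ are equal, and each other coordinate runs through $e$.

Call an arithmetic Chow class on a regular projective model *vertically trivial* if its curvature vanishes and it has degree zero on all cycles in closed fibres. The height of Gross and Schoen [GrS] is $\langle\Delta_e,\Delta_e\rangle=\zeta^2$, where $\zeta$ is any vertically trivial class extending $\Delta_e$.

**Infinite places.** Choose a basis $\eta_1,\dots,\eta_g$ of holomorphic forms on $X_v$ with $i\int\eta_m\wedge\bar\eta_n=\delta_{mn}$, and put $\mu=\frac ig\sum\eta_m\wedge\bar\eta_m$. Let $\phi_r$ be a complete orthonormal system of nonconstant real eigenfunctions in $L^2(\mu)$, with $\frac{\partial\bar\partial}{\pi i}\phi_r=\lambda_r\phi_r\mu$. Arakelov's Green function and Zhang's invariant are
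$$G(x,y)=\sum_r\frac{\phi_r(x)\phi_r(y)}{\lambda_r},\qquad \varphi_v=\sum_{r,m,n}\frac2{\lambda_r}\Big|\int_{X_v}\phi_r\,\eta_m\wedge\bar\eta_n\Big|^2 .$$
This is the normalisation of [Z10, Prop. 2.5.3], and it gives the usual invariant (see [Wi, §2]). The arXiv statement of [Z10, Thm. 1.3.1] normalises the forms with $i/2$ instead of $i$. That is a misprint, which would multiply $\varphi_v$ by $4$.

**Finite places.** Let $\Gamma$ be the dual graph of the geometric fibre at $v$ of the minimal regular model. It has $\ell$ edges, each of length one. Let $g_a$ be the geometric genus of the component $a$. Let $K$ be the divisor with $K_a=2g_a-2+\operatorname{val}(a)$. The Laplacian is
$$\mathcal Lf=-f''dx-\sum_p(\text{sum of the outgoing slopes of $f$ at }p)\,\delta_p,$$
so that $\int h\,\mathcal Lf=\int h'f'\,dx$. The admissible measure of [Z93, §3] is a probability measure
$$\mu=\frac1g\sum_ag_a\delta_a+\sum_\alpha\mu_\alpha\,dx|_\alpha ,$$
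with a constant rational density $\mu_\alpha$ on each edge $\alpha$. Its Green function $G$ is continuous and symmetric. With $\gamma(x)=G(x,x)$, the defining properties are
$$\mathcal L_xG(x,y)=\delta_y-\mu,\qquad \int G(x,y)\,d\mu(x)=0,\qquad \mathcal L\gamma=(2g-2)\mu-\delta_K. \tag{1}$$
Put
$$\epsilon_v=\int\gamma\,\big((2g-2)\mu+\delta_K\big),\qquad \varphi_v=-\frac\ell4+\frac14\int\gamma\,\big((10g+2)\mu-\delta_K\big).$$
The admissible self-intersection of [Z93] is $\omega_a^2=\omega_{\rm Ar}^2-\sum_{v\nmid\infty}n_v\epsilon_v$, where $\omega_{\rm Ar}$ is the relative dualising sheaf with its Arakelov metric.

**Theorem** (Zhang [Z10, Thm. 1.3.1]). *Let $\langle x_e,x_e\rangle$ be the Néron–Tate height of $x_e=e-K_X/(2g-2)$. Then*
$$\langle\Delta_e,\Delta_e\rangle=\frac{2g+1}{2g-2}\,\omega_a^2+6(g-1)\langle x_e,x_e\rangle-\sum_vn_v\varphi_v .$$

### Previous work

To my knowledge, Zhang's is the only complete proof. It has two main parts.

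- In [Z10, §2] the height is identified with the cube of an adelic line bundle on $X^2$. This uses canonical metrics on the Jacobian, limits of cycles over a tower of models, and arithmetic correspondences on $X^3\times X^3$.
- In [Z10, §3] the cube is evaluated through a triple pairing for functions on $\Gamma\times\Gamma$. The pairing is a limit over ramified base changes, computed by Taylor expansions, with a separate analysis along the diagonal.

Later work has treated parts of this argument. R. de Jong [RdJ] proved a Hodge-theoretic version for smooth complex families, and conjectured the non-archimedean analogue that would imply the theorem. Kolb [Ko] and Amini [Am] extended Zhang's limit pairing to higher powers of $X$. Gu [Gu] generalised the first part to cycles on abelian varieties, using Zhang's limit cycles, alterations and positivity estimates.

### What is new

The proof below replaces both limit processes by exact computations on fixed models. It uses no result of [Z10], no adelic metrics, and no intersection theory on $\Gamma\times\Gamma$. It has three new ingredients.

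1. **An explicit extension of $\Delta_e$** (Proposition 5). A natural product of three model divisors is vertically trivial except for certain sums $\sum_\beta P_{\beta\alpha_1}P_{\beta\alpha_2}P_{\beta\alpha_3}$, where $P$ is the projection onto the cycle space of $\Gamma$. If every edge is halved and both halves are oriented towards the midpoint, these sums cancel in pairs.
2. **A direct evaluation of the local terms** (§6). They are self-intersection numbers on blown-up products of two curves.
3. **A formula for $\varphi_v$ in terms of $P$** (Proposition 2). It is the analogue of the archimedean definition and follows from integration by parts on $\Gamma$.

Three ideas come from Zhang: writing $\Delta_e$ through the kernel $\Delta-X\times e$, aiming for a cube on $X^2$, and the archimedean computations. The models of §4 are a form of the Gross–Schoen desingularisation [GrS, Ko]. The matrix $P$ goes back to Kirchhoff; see [dJS].

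## 2. Standard tools and a base change

Chow groups have rational coefficients. Over function fields, all archimedean data are omitted. We use the following standard facts.

**(A) Arithmetic intersection theory** ([GiS], [BGS, §2.3]). A class $z$ of codimension $r$ has a curvature $c(z)$ and a pairing $(z\,|\,W)\in\mathbb R$ with $r$-dimensional cycles $W$.

- One has $(f^*z\,|\,W)=(z\,|\,f_*W)$.
- If $f$ is flat, and smooth on the generic fibre, then $(f_*z\,|\,W)=(z\,|\,f^*W)$, and $c(f_*z)$ is the fibre integral of $c(z)$.
- If $H$ is a divisor $W$ with Green function $G=-\log\|1\|$, then $z\cdot H=(z\,|\,W)+\sum_{v|\infty}n_v\int G\,c(z)$.
- If $z$ is vertically trivial, then $z\cdot z'=(z\,|\,\overline W)$ for any cycle $W$ representing the generic fibre of $z'$.

**(B) Arakelov's curvature formula** [Ar, Prop. 3.1]. The diagonal with Green function $G$ has curvature $\mu(x)+\mu(y)+\theta$, where
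$$\theta=-i\sum_m\big(\eta_m(x)\wedge\bar\eta_m(y)+\eta_m(y)\wedge\bar\eta_m(x)\big).$$
The Arakelov metric on the dualising sheaf is the one induced by adjunction.

**(C) The Faltings–Hriljac theorem** [Fa, Hr]. A vertically trivial divisor on an arithmetic surface, with generic fibre $x$, has square $-\langle x,x\rangle$. This also fixes the normalisation of the Néron–Tate height.

**(D) The theorem of the cube.** On a product of three pointed smooth projective curves, every divisor class is a sum of pull-backs from products of two factors.

The height is independent of the model and is multiplied by $[k':k]$ under a finite extension $k'/k$ (cf. [Kü, §1]). Indeed, any two models are dominated by a regular alteration [dJ]. Pull-back to it preserves vertical triviality and multiplies squares by the degree. On the alteration, the two squares agree by the last assertion of (A).

The right side of the theorem scales in the same way, since $\epsilon_v$ and $\varphi_v$ are homogeneous of degree one in the edge lengths. Extending the constant field of a function field changes neither side.

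We may therefore assume that $k_0$ is algebraically closed, that the $e_j$ are rational, and that the components, nodes and branches of all fibres are defined over the residue fields. Now adjoin the square root of an element that is a uniformiser at every bad place. This inserts a projective line at each node of the minimal regular model.

Call the new model $\mathcal X$. Colour the inserted lines *black* and all other components *white*. The components $C_a$ are smooth, and in every dual graph:

> $(*)$ Each edge $\alpha$ has a white end $\alpha^\circ$ and a black end $\alpha^\bullet$, and each black vertex lies on exactly two edges.

We use the same letter for an edge and its node. Intersection numbers inside a fibre are taken over the residue field.

## 3. The graph

Fix a finite place. Identify each edge with $[0,1]$, with the white end at $0$. For a function $f$ on the vertices put $(df)_\alpha=f(\alpha^\bullet)-f(\alpha^\circ)$. Put $L=d^{\top}d$, so that $C_a\cdot C_b=-L_{ab}$. For vertices $a,b$ define
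$$\nu_a=\frac{g_a}g+\frac12\sum_{\alpha\ni a}\mu_\alpha,\qquad \sigma=\frac1{12}\sum_\alpha\mu_\alpha^2,\qquad Q_{ab}=G(a,b)-\sigma,\qquad q_a=Q_{aa}.$$
Then
$$LQ=I-\nu\mathbf 1^{\top},\qquad Lq=(2g-2)\nu-K,\qquad Q\nu=0. \tag{2}$$
The first two identities follow by integrating (1) against functions affine on each edge. The third follows from $\int G(a,y)\,d\mu(y)=0$ and the rule $\int_0^1f=\frac12(f(0)+f(1))-\frac1{12}f''$ for quadratic $f$. The equations (2) determine $Q$, so $Q$ is rational.

Define a symmetric matrix indexed by the edges:
$$P=I-dQd^{\top}.$$

**Lemma 1.**

(a) *$P$ is the orthogonal projection onto $\ker d^\top$. In particular, $\sum_{\beta\ni b}P_{\beta\alpha}=0$ for every vertex $b$, and $\sum_\beta P_{\alpha\beta}^2=P_{\alpha\alpha}$.*

(b) *For all edges $\alpha_1,\alpha_2,\alpha_3$ one has $\sum_\beta P_{\beta\alpha_1}P_{\beta\alpha_2}P_{\beta\alpha_3}=0$.*

(c) *On the square $\alpha\times\beta$,*
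$$G(s,t)=(\text{affine function})+\tfrac12\mu_\alpha s^2+\tfrac12\mu_\beta t^2-P_{\alpha\beta}\,st+\delta_{\alpha\beta}\min(s,t).$$
*Moreover $P_{\alpha\alpha}=g\mu_\alpha$.*

*Proof.* (a) By (2) and $d\mathbf 1=0$ we have $d^\top P=0$. Also $P$ is symmetric and is the identity on $\ker d^\top$. The sum over $\beta\ni b$ carries no signs because the edges at $b$ all point towards $b$ or all point away from it.

(b) By $(*)$ the edges fall into pairs $\beta,\beta'$ sharing a black vertex. By (a), $P_{\beta'\alpha}=-P_{\beta\alpha}$ for all $\alpha$. So the terms cancel in pairs.

(c) By (1), the function $G-\frac12\mu_\alpha s^2-\frac12\mu_\beta t^2-\delta_{\alpha\beta}\min(s,t)$ is affine in each variable separately. Its coefficient of $st$ is its alternating sum over the four corners, namely $(dQd^\top)_{\alpha\beta}-\delta_{\alpha\beta}=-P_{\alpha\beta}$. Setting $s=t$ gives $-\gamma''=2P_{\alpha\alpha}-2\mu_\alpha$ on $\alpha$. By (1) this equals $(2g-2)\mu_\alpha$. ∎

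**Proposition 2.**
$$\varphi_v=2\sum_ag_a\gamma(a)+2\sum_{\alpha,\beta}P_{\alpha\beta}^2\iint_{\alpha\times\beta}G .$$

*Proof.* Fix $y$ inside an edge $\beta$. Put $F(x)=G(x,y)$ and $f(x)=\partial_yG(x,y)$. By Lemma 1(c), away from $y$ the function $f$ is continuous and has slope $-P_{\alpha\beta}$ on $\alpha$. At $y$, the same formula and the symmetry of $G$ give
$$f(y\pm)=\tfrac12(\gamma'(y)\pm1),\qquad F'(y\pm)=\tfrac12(\gamma'(y)\mp1).$$
By Lemma 1(a), the outgoing slopes of $f$, and hence of $f^2$, sum to zero at every vertex. So on $\Gamma\setminus\{y\}$ we have $\mathcal L(f^2)=-2\sum_\alpha P_{\alpha\beta}^2\,dx|_\alpha$ and $\mathcal LF=-\mu$. Green's formula on $\Gamma$ cut at $y$ gives
$$2\sum_\alpha P_{\alpha\beta}^2\int_\alpha F\,dx-\int f^2d\mu=\Big[f^2F'-2Fff'\Big]_{y-}^{y+}=\frac{\gamma'(y)^2-1}4+2g\mu_\beta\gamma(y).$$

Integrate over $y\in\Gamma$ with respect to length. By (1),
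$$\int(\partial_yG(x,y))^2\,dy=\gamma(x),\qquad \int\gamma'^2\,dy=\int\gamma\,((2g-2)\mu-\delta_K).$$
After adding $2\sum g_a\gamma(a)$, we find that the right side of the proposition equals
$$(2g+1)\int\gamma\,d\mu+\frac14\int\gamma\,((2g-2)\mu-\delta_K)-\frac\ell4=\varphi_v.\qquad∎$$

The geometry will produce the following finite sums in place of $\epsilon_v$ and $\varphi_v$:
$$\epsilon_v^\flat=2K^\top q+q^\top Lq,\qquad \varphi_v^\flat=2\sum_ag_aq_a+\sum_{\alpha,\beta}P_{\alpha\beta}^2\big(Q_{\alpha^\circ\beta^\circ}+Q_{\alpha^\bullet\beta^\bullet}\big).$$

**Lemma 3.** *One has $\epsilon^\flat_v=\epsilon_v-2g(2g-2)\sigma$ and $\varphi_v^\flat=\varphi_v+2g(2g+1)\sigma$. Hence*
$$\frac{2g+1}{2g-2}\,\epsilon_v^\flat+\varphi_v^\flat=\frac{2g+1}{2g-2}\,\epsilon_v+\varphi_v .$$

*Proof.* By (1), $\epsilon_v=2\gamma(K)+\int\gamma'^2$. Here $\gamma(K)=K^\top q+(2g-2)\sigma$. Since $\gamma''=-(2g-2)\mu_\alpha$ on $\alpha$, we also have $\int\gamma'^2=q^\top Lq+(2g-2)^2\sigma$. This gives the first identity.

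The functional $h\mapsto h(0,0)+h(1,1)-2\iint h$ kills affine functions on the unit square. It takes the values $\frac13,\frac12,\frac13$ on $s^2$, $st$, $\min(s,t)$. So Lemma 1(c) gives
$$Q_{\alpha^\circ\beta^\circ}+Q_{\alpha^\bullet\beta^\bullet}=2\iint_{\alpha\times\beta}G+\frac{\mu_\alpha+\mu_\beta}6-\frac{P_{\alpha\beta}}2+\frac{\delta_{\alpha\beta}}3-2\sigma .$$
Multiply by $P_{\alpha\beta}^2$ and sum. By Lemma 1,
$$\sum_\beta P_{\alpha\beta}^2=P_{\alpha\alpha}=g\mu_\alpha,\qquad \sum_\beta P_{\alpha\beta}^3=0,\qquad \sum_a g_a+\sum_{\alpha,\beta}P_{\alpha\beta}^2=g.$$
With Proposition 2 this yields $\varphi_v^\flat=\varphi_v+4g\sigma+4g^2\sigma-2g\sigma$. ∎

## 4. The models and the divisors

### Models of $X^n$

Let $u$ be a local equation on $\mathcal X$ for the union of the black components. Let $u_i$ be its pull-back from the $i$-th factor of the fibre power $\mathcal X^n$ over $B$. Define $\mathcal Y_n$ as the blow-up of $\mathcal X^n$ in the product of the ideals $(u_i,u_j)$, $i<j$. It is a projective model of $X^n$.

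Let $R$ be the local ring of $B$ at $v$, with uniformiser $\pi$. For a suitable choice of $u$, the scheme $\mathcal X_R$ is locally étale over $\operatorname{Spec}R[u,w]/(uw-\pi)$. In each local ring of $\mathcal Y_n$ the $u_i$ are totally ordered by divisibility. So $\mathcal Y_n$ is covered by charts which, after permuting the factors, are étale over
$$\operatorname{Spec}R[z_0,\dots,z_n]/(z_0\cdots z_n-\pi),\qquad u_i=z_0\cdots z_{i-1},\quad w_i=z_i\cdots z_n .$$
At a smooth point of a fibre, $u$ is a unit or $\pi$ times a unit. So the ideals $(u_i,u_j)$ involving such a coordinate are already invertible. These observations give the following facts.

**(M1)** The scheme $\mathcal Y_n$ is regular, with reduced fibres. Forgetting the $i$-th coordinate is a flat morphism $\mathcal Y_n\to\mathcal Y_{n-1}$ with one-dimensional fibres. In a chart it replaces $z_{i-1},z_i$ by their product.

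**(M2)** The map $\mathcal Y_n\to\mathcal X^n$ is an isomorphism where at most one coordinate is a node. Where exactly $r\ge2$ coordinates are nodes, its fibres have dimension $r-1$. The scheme-theoretic fibre $E_{\alpha_1\dots\alpha_n}$ over an $n$-tuple of nodes is given by $z_0=z_n=0$. It is integral, with birational coordinates $u_2/u_1,\dots,u_n/u_1$.

**(M3)** Write $\mathcal Z=\mathcal Y_2$, with projections $p_1,p_2$ to $\mathcal X$. A map $\mathcal Z\to\mathcal X^n$ whose coordinates are $p_1$, $p_2$ or sections of $\mathcal X/B$ lifts to $\mathcal Y_n$, because the ideals $(u_i,u_j)$ become invertible. Likewise the diagonal lifts to $\iota:\mathcal X\to\mathcal Z$, and $x\mapsto(x,e_j)$ lifts to $s_j:\mathcal X\to\mathcal Z$.

### The threefold $\mathcal Z$

The fibre components of $\mathcal Z$ are the strict transforms $Z_{ab}$ of $C_a\times C_b$. Set $z_0$, $z_1$ or $z_2$ equal to zero in the chart $z_0z_1z_2=\pi$. This shows:

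- If $a,b$ have different colours, then $Z_{ab}=C_a\times C_b$. For $\alpha\ni a$ and $\beta\ni b$, it meets the line $E_{\alpha\beta}$ once, transversally.
- If $a,b$ have the same colour, then $Z_{ab}$ is the blow-up of $C_a\times C_b$ at the pairs of nodes $(\alpha,\beta)$, with exceptional curves $E_{\alpha\beta}$. Here $Z_{ab}\cdot E_{\alpha\beta}=-1$, since $p_1^*C_a\cdot E_{\alpha\beta}=0$.

The divisor $\overline\Delta=\iota(\mathcal X)$ has local equation $u_2/u_1=1$. Hence $\overline\Delta\cdot E_{\alpha\beta}=\delta_{\alpha\beta}$ and $\iota^*Z_{ab}=\delta_{ab}C_a$. The conormal generator $u_2/u_1-1$ corresponds to $du/u$, so $\iota^*\mathcal O(-\overline\Delta)=\omega_{\mathcal X/B}$.

Define an arithmetic divisor on $\mathcal Z$ by
$$H=\overline\Delta+\sum_{v\nmid\infty}\sum_{a,b}Q_{ab}Z_{ab},\qquad\text{with Green function $G$ at infinity.}$$
It is symmetric in the two factors. If $x\in C_a$ is not a node, then by (2)
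$$\deg\big(H|_{x\times C_b}\big)=\delta_{ab}-(LQ)_{ba}=\nu_b. \tag{3}$$

Write $s^*=\sum c_js_j^*$, and define arithmetic divisor classes on $\mathcal X$:
$$\hat e=s^*H,\qquad \hat\omega=-\iota^*H=\omega_{\rm Ar}-\sum_{v\nmid\infty}\sum_aq_aC_a .$$
By (2), (3) and (B), both $\hat e$ and $\hat\omega/(2g-2)$ have degree $\nu_b$ on $C_b$ and curvature $\mu$. Their difference is therefore vertically trivial. By (C) and direct expansion,
$$\Big(\hat e-\frac{\hat\omega}{2g-2}\Big)^2=-\langle x_e,x_e\rangle,\qquad \hat\omega^2=\omega_{\rm Ar}^2-\sum_{v\nmid\infty}n_v\epsilon_v^\flat. \tag{4}$$

Finally put
$$D=H-p_2^*\hat e,\qquad T=D-p_1^*s^*D=H-p_1^*\hat e-p_2^*\hat e+\kappa .$$
Here $\kappa$ is pulled back from a class on $B$ of degree $(\hat e\,|\,\overline e)$. This degree equals $\hat e^2$, because $Q\nu=0$ and $\int G(x,y)\mu(y)=0$. Note that $T$ is symmetric, that $s^*T=0$, and that $c(T)=\theta$.

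**Lemma 4.** *Both $D$ and $T$ have degree $P_{\alpha\beta}$ on $E_{\alpha\beta}$. They have degree zero on every other component of every fibre of $p_1$, over closed or non-closed points.*

*Proof.* As $T-D$ is a pull-back by $p_1$, it suffices to treat $D$. The intersection numbers above give
$$D\cdot E_{\alpha\beta}=H\cdot E_{\alpha\beta}=\delta_{\alpha\beta}-(dQd^\top)_{\alpha\beta}=P_{\alpha\beta}.$$
Over points of $X$ the degree is $1-1=0$. Over smooth points of a closed fibre it is $\nu_b-\nu_b=0$, by (3).

It remains to consider the strict transform of $\alpha\times C_b$ for a node $\alpha$. Let $a$ be the end of $\alpha$ whose colour differs from that of $b$. On $Z_{ab}=C_a\times C_b$, this curve is numerically equivalent to a general fibre of $p_1$. So its degree is zero too. ∎

## 5. The height is the cube of $T$

Denote the coordinates of $\mathcal Y_4$ by $x_0,\dots,x_3$. Let $p:\mathcal Y_4\to\mathcal Y_3$ forget $x_0$. Let $p_{0i}:\mathcal Y_4\to\mathcal Z$ retain $(x_0,x_i)$, and put $D_i=p_{0i}^*D$.

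**Proposition 5.** *The class $\zeta=p_*(D_1D_2D_3)$ is a vertically trivial extension of $\Delta_e$, and $\zeta^2=T^3$.*

*Proof.* **Generic fibre.** There $D_i=\{x_i=x_0\}-\sum c_j\{x_i=e_j\}$. Hence $D_1D_2D_3=\sum_fc_f\,\mathrm{graph}(f)$. Here $f=(f_1,f_2,f_3):X\to X^3$, each $f_i$ is the identity or a constant $e_j$, and $c_f$ is the product of the corresponding weights $1$ or $-c_j$. The push-forward is
$$\sum_{f\text{ nonconstant}}c_f\,f(X)=\Delta_e. \tag{5}$$

**Curvature.** Every term of $c(D_i)=\mu(x_0)+\theta(x_0,x_i)$ contains $dx_0$ or $d\bar x_0$. A product of three such terms is zero, so $c(\zeta)=0$.

**Vertical surfaces.** By (A) we must show that $D_1D_2D_3\cdot p^*V=0$ for each integral surface $V$ in a closed fibre of $\mathcal Y_3$.

The open part of the fibre where no coordinate is a node is a disjoint union of open subsets of products $C_a\times C_b\times C_c$. Apply (D) and the excision sequence for Chow groups. Up to rational equivalence, $V$ is then a combination of closures of divisors pulled back from two factors, and of surfaces on which some coordinate is constantly a node.

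It therefore suffices to treat two kinds of surface:

1. some coordinate is nonconstant on $V$, and forgetting it maps $V$ into a curve;
2. $V=E_{\alpha_1\alpha_2\alpha_3}$.

Indeed, the closures are of the first kind. If, say, $x_3$ is constantly a node and $x_1$ is nonconstant, then forgetting $x_1$ maps $V$ into a fibre of $\mathcal Z\to\mathcal X$. So $V$ is again of the first kind. If all coordinates are constant, $V$ is of the second kind by (M2).

Let $W$ be a component of $p^{-1}(V)$. By flatness, $W$ is a threefold mapping onto $V$.

*First kind.* Say the coordinate is $x_1$, and let $\rho:\mathcal Y_4\to\mathcal Y_3$ forget $x_1$. The image $\rho(W)$ lies over a curve in the $(x_2,x_3)$-space $\mathcal Z$, so it is a surface by (M1). The classes $D_2,D_3$ are pull-backs by $\rho$. By the projection formula it is enough to show that $D_1$ has degree zero on the generic fibre of $W\to\rho(W)$.

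The map $p_{01}$ sends this curve into a fibre of $p_1$. It does not send it into any $E_{\alpha\beta}$, since $x_1$ is nonconstant on $W$. So the degree is zero by Lemma 4.

*Second kind.* Consider $\Pi=(p_{01},p_{02},p_{03}):W\to\mathcal Z^3$. If $x_0$ is nonconstant on $W$, then $p_{0i}=(x_0,\alpha_i)$ on a dense open subset. So $\Pi(W)$ is a curve, and $W$ contributes zero.

If $x_0$ is constant, then $W=E_{\beta\alpha_1\alpha_2\alpha_3}$ for a node $\beta$, by (M2). Each such $W$ occurs in $p^*V$ with multiplicity one. Indeed, $u_0/u_1=w_1/w_0$ is a unit at its generic point, so there the equations $u_0=w_0=0$ follow from $u_1=w_1=0$. The ratios $u_i/u_0$ are birational coordinates on $W$, so $\Pi$ maps $W$ birationally onto $E_{\beta\alpha_1}\times E_{\beta\alpha_2}\times E_{\beta\alpha_3}$. By Lemma 4 and Lemma 1(b),
$$D_1D_2D_3\cdot p^*V=\sum_\beta P_{\beta\alpha_1}P_{\beta\alpha_2}P_{\beta\alpha_3}=0 .$$
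Thus $\zeta$ is vertically trivial.

**The square.** By (A) and (5),
$$\zeta^2=\sum_{f\text{ nonconstant}}c_f\,\big(D_1D_2D_3\,\big|\,p^*\overline{f(X)}\big).$$
Since $p$ is flat, $p^*\overline{f(X)}$ is the closure of $X\times f(X)$. By (M3), it is the birational image of $\mathcal Z$ under the lift of $\mathrm{id}\times f$. The class $D_i$ pulls back to $D$ if $f_i=\mathrm{id}$, and to $p_1^*s_j^*D$ if $f_i=e_j$.

For constant $f$, the product of the three pull-backs comes from the two-dimensional scheme $\mathcal X$, so it vanishes. We may therefore sum over all $f$, and obtain
$$\zeta^2=(D-p_1^*s^*D)^3=T^3.\qquad∎$$

## 6. Evaluation of the cube

By symmetry,
$$T^3=T^2\cdot\kappa-2\,T^2\cdot p_1^*\hat e+T^2\cdot H .$$
We also have $\iota^*T=-\hat\omega-2\hat e+\kappa$.

**First term.** On $X^2$ we have $(\Delta-e\times X-X\times e)^2=-2g$. So
$$T^2\cdot\kappa=-2g\,\hat e^2 .$$

**Second term.** The class $T\cdot p_1^*\hat e$ is vertically trivial. Its curvature is $\theta\wedge\mu(x)=0$, and its degree on each $Z_{ab}$ is zero by Lemma 4 and the projection formula.

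So its product with $T$ is its pairing with the closure of $\Delta-e\times X-X\times e$. The part $X\times e$ contributes $s^*T\cdot\hat e=0$. The part $e\times X$ contributes zero because $T$ has degree zero on each $e_j\times X$. Hence
$$T^2\cdot p_1^*\hat e=\iota^*T\cdot\hat e=-\hat\omega\cdot\hat e-\hat e^2 .$$

**Third term.** By (A) and the definition of $H$,
$$T^2\cdot H=(\iota^*T)^2+\sum_{v\nmid\infty}n_v\sum_{a,b}Q_{ab}\,(T|_{Z_{ab}})^2+\sum_{v|\infty}n_v\int G\,\theta^2 .$$
Here
$$(\iota^*T)^2=\hat\omega^2+4\,\hat\omega\cdot\hat e+(4-4g)\,\hat e^2 .$$

At an infinite place, $\theta^2=-2\sum_{m,n}(\eta_m\wedge\bar\eta_n)(x)\wedge\overline{(\eta_m\wedge\bar\eta_n)}(y)$. The eigenfunction expansion of $G$ gives $\int G\,\theta^2=-\varphi_v$. We put $\varphi_v^\flat=\varphi_v$ at these places.

At a finite place, push $T|_{Z_{ab}}$ forward to $C_a\times C_b$. The divisor $\overline\Delta$ contributes the diagonal if $a=b$, and nothing otherwise. All other terms of $T$ contribute fibres of the two projections. For $Z_{ab}$ itself, this follows because the whole fibre of $\mathcal Z$ over $v$ is principal.

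By Lemma 4 and symmetry, the push-forward has degree zero on the fibres of both projections. So it is numerically zero if $a\ne b$. If $a=b$, it is numerically $\Delta_{C_a}-\mathrm{pt}\times C_a-C_a\times\mathrm{pt}$, which has square $-2g_a$. Each exceptional curve lowers the square by $(T\cdot E_{\alpha\beta})^2$. Thus
$$(T|_{Z_{ab}})^2=-2g_a\delta_{ab}-\sum_{E_{\alpha\beta}\subset Z_{ab}}P_{\alpha\beta}^2 .$$
The line $E_{\alpha\beta}$ lies exactly on $Z_{\alpha^\circ\beta^\circ}$ and $Z_{\alpha^\bullet\beta^\bullet}$. Therefore
$$\sum_{a,b}Q_{ab}\,(T|_{Z_{ab}})^2=-\varphi_v^\flat .$$

**Proof of the theorem.** Add the three terms, use Proposition 5, and complete the square:
$$\begin{aligned}
\langle\Delta_e,\Delta_e\rangle=T^3&=\hat\omega^2+6\,\hat\omega\cdot\hat e-6(g-1)\,\hat e^2-\sum_vn_v\varphi_v^\flat\\
&=\frac{2g+1}{2g-2}\,\hat\omega^2-6(g-1)\Big(\hat e-\frac{\hat\omega}{2g-2}\Big)^2-\sum_vn_v\varphi_v^\flat .
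\end{aligned}$$
Substitute (4). By Lemma 3 we may then replace $\epsilon_v^\flat$ and $\varphi_v^\flat$ simultaneously by $\epsilon_v$ and $\varphi_v$. The result is
$$\langle\Delta_e,\Delta_e\rangle=\frac{2g+1}{2g-2}\,\omega_a^2+6(g-1)\langle x_e,x_e\rangle-\sum_vn_v\varphi_v .\qquad∎$$

**Remark.** Proposition 2 exhibits $\varphi_v$ as a sum of squares at a finite place. For a signed measure $\tau$ on $\Gamma$, put
$$\mathcal E(\tau)=\iint G\,d\tau\,d\tau=\int\Big(\frac{d}{dx}\int G(x,y)\,d\tau(y)\Big)^2dx .$$
Let $(h_m)$ be an orthonormal basis of the cycle space $\ker d^\top$, viewed as functions constant on each edge. Then $P_{\alpha\beta}=\sum_mh_m(\alpha)h_m(\beta)$, so
$$\varphi_v=2\sum_ag_a\,\mathcal E(\delta_a)+2\sum_{m,n}\mathcal E(h_mh_n\,dx)\ \ge\ 0 .$$
This inequality was first proved by Cinkir [Ci], together with explicit lower bounds that we do not reprove here.
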